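# Sharp Limits of the Spin-Voltaic Effect

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a planar magnetic *p-n* junction the spin-voltaic current is proportional to the equilibrium spin polarization. We determine which restrictions a finite polarization imposes on every device. For bipolar drift-diffusion with arbitrary geometry, doping, bias, and injection level, we find in closed form the largest electrical work per injected spin and the smallest electrical cost of supplying a spin, and we construct devices that approach both. If the equilibrium polarization nowhere exceeds $P_m$, one spin flip yields less than $k_BT[-P_m^{-2}\ln(1-P_m^2)-1]$, however strong the injection. The voltage has no such restriction: a passive network of arbitrarily weak magnets can detect spin as if it were fully polarized. The results also give a geometry-independent, *all-electrical* bound on the spin relaxation time.

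---

Semiconductor spintronics depends on converting nonequilibrium spin into electrical signals and back [1]. Magnetic materials provide this conversion, as first shown for metals [2]. In a *p-n* junction with a magnetic *p* region it appears as the spin-voltaic effect [3–5], in which the electron current at low injection is

$$
J\propto e^{V/V_T}\,(1+P_{0L}\,\delta P_R)-1 . \tag{1}
$$

Here $V$ is the bias, $V_T=k_BT/q$, $P_{0L}$ is the equilibrium electron polarization on the *p* side, and $\delta P_R$ is the injected polarization on the *n* side. Equation (1) underlies proposals to measure $\delta P_R$ and the spin relaxation time $T_1$ electrically [5,6]. It describes one structure in one regime, and leaves open what the best possible structure could do. For the photo-voltaic effect that question was answered by Shockley and Queisser [7].

We answer it here for the spin-voltaic effect. Earlier work extended Eq. (1) to heterojunctions [8] and observed spin-dependent signals in magnetic diodes [9]. Nonlinear detection has been studied in Schottky contacts [10], in biased tunnel contacts, where the sensitivity can exceed the contact polarization [11], and in nonmagnetic conductors [12]. The efficiency of a spin-valve converter is known in linear response [13]. These studies concern particular devices. Our results are a nonlinear bound for all devices, a construction showing that it cannot be improved, and a proof that $P_{0L}$ in Eq. (1) can be replaced by a number arbitrarily close to one without changing the material.

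We use the model of Refs. [3,4] without the depletion and low-injection approximations. Energies are measured in $k_BT$ and potentials in $V_T$, and currents count particles. Electrons of spin $\pm$ have electrochemical potentials $\nu\pm\mu$, and the unpolarized holes have the quasi-Fermi level $\nu_h$. With electrostatic potential $\phi$ and band splitting $2\zeta(\mathbf r)$, the Boltzmann densities are

$$
n_\pm=\tfrac12 n_i e^{\phi\pm\zeta}u_\pm,\qquad u_\pm=e^{\nu\pm\mu},\qquad p=n_ie^{-\phi-\nu_h}.
$$

The polarization $P=\tanh(\zeta+\mu)$ has the equilibrium value $P_0=\tanh\zeta$. In a nonmagnetic region $\delta P=\tanh\mu$. The electron, spin, and hole currents are

$$
\mathbf J=-\sigma(\nabla\nu+P\nabla\mu),\qquad
\mathbf J_s=-\sigma(P\nabla\nu+\nabla\mu),\qquad
\mathbf J_h=\sigma_h\nabla\nu_h , \tag{2}
$$

where $\sigma=D_n(n_++n_-)$ and $\sigma_h=D_pp$. In a steady state

$$
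\nabla\!\cdot\mathbf J=\nabla\!\cdot\mathbf J_h=-R,\qquad \nabla\!\cdot\mathbf J_s=G-\Gamma-R_s . \tag{3}
$$

The source $G$ supplies spin density $s=n_+-n_-$ but no carriers. The relaxation rate $\Gamma=[s-P_0(n_++n_-)]/T_1$ has the sign of $\mu$. Recombination gives $R=R_++R_-$ and $R_s=R_+-R_-$, with

$$
R_\pm=r\left(n_\pm p-\tfrac12n_i^2e^{\pm\zeta}\right)=\rho\, e^{\pm\zeta}(u_\pm-e^{\nu_h}),\qquad \rho\ge0 . \tag{4}
$$

A device is a bounded region of any shape, or a finite network of wires whose cross sections are absorbed into $\sigma$. The potentials are continuous and piecewise smooth. At each Ohmic contact $\alpha$ we have $\mu=0$ and $\nu=\nu_h=\nu_\alpha$, and the rest of the surface is insulating. If $I_\alpha$ is the outward flux of $\mathbf J-\mathbf J_h$, the device delivers the electrical power $W=\sum_\alpha\nu_\alpha I_\alpha$.

The doping and all coefficients may vary arbitrarily in space. The only material restriction is $|\zeta|\le\zeta_m$, that is, $|P_0|\le P_m=\tanh\zeta_m$ with $0<P_m<1$. It confines the local polarization to a window,

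$$
P_1(\mu)\le P\le P_2(\mu),\qquad P_{1}=\tanh(\mu-\zeta_m),\quad P_{2}=\tanh(\mu+\zeta_m). \tag{5}
$$

The linear regime is a useful guide. A weakly spin-polarized region between two oppositely magnetized contacts is formally a thermocouple, with $\mu$ in place of the temperature difference. The standard thermocouple optimum [14] gives it the efficiency $\tanh^2(\zeta_m/2)$, and in linear response a composite cannot have a larger figure of merit than its best constituent [15]. This argument fails at finite injection. The polarization $P$ is then no longer bounded by $P_m$, and recombination connects states whose potentials differ by a finite amount.

To state the general result, put $c_i=\sqrt{1-P_i^2}$ and define $\tau(\mu)\in(0,1)$ by

$$
\frac{2\tau}{1-\tau^2}=\frac{P_2-P_1}{c_1+c_2},\qquad\text{or}\qquad
\tau=\tan\frac{\arcsin P_2-\arcsin P_1}{4}. \tag{6}
$$

Let $H_{\rm out}(\mu)=\int_0^\mu\tau^2d\mu'$ and $H_{\rm in}(\mu)=\int_0^\mu\tau^{-2}d\mu'$. *Every steady state of every device satisfies*

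$$
W\le\int (G-\Gamma)\,H(\mu)\,d^3r\qquad\text{for both } H=H_{\rm out}\text{ and }H=H_{\rm in}. \tag{7}
$$

*For either choice of $H$ and any $\mu_*>0$, there are devices operating at spin accumulation arbitrarily close to $\mu_*$ in which the ratio of the two sides is arbitrarily close to one.*

For the window (5), the ratio in Eq. (6) equals $\sinh\zeta_m/\cosh\mu$, so that

$$
\tau^{\pm1}=\frac{\sqrt{\sinh^2\mu+\cosh^2\zeta_m}\mp\cosh\mu}{\sinh\zeta_m}.
$$

Squaring and integrating with the substitution $\sinh\xi=\sinh\mu/\cosh\zeta_m$ gives two odd, increasing functions,

$$
H_{\rm out}=\frac{\mu-\xi}{P_m^2}-\frac1{\coth\xi+\coth\mu},\qquad
H_{\rm in}=\frac{\mu+\xi}{P_m^2}+\frac1{\coth\xi-\coth\mu}. \tag{8}
$$

Consider first a source of total strength $S=\int|G|\,d^3r$ acting where $|\mu|\le\mu_*$. Since $\Gamma H\ge0$, and $\mu-\xi\to\ln\cosh\zeta_m$ at large $\mu$,

$$
\frac WS\le H_{\rm out}(\mu_*)<-\frac{\ln(1-P_m^2)}{2P_m^2}-\frac12 . \tag{9}
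$$

One spin flip supplies two units of spin. The second law would allow it to yield $2\mu_*$, which grows without bound as $\delta P\to1$. The actual maximum saturates, at $0.15\,k_BT$ for $P_m=0.5$ and at $1.05\,k_BT$ for $P_m=0.9$. For a source working at $\mu_*$, the best efficiency is $H_{\rm out}(\mu_*)/\mu_*$. Because $\tau$ decreases with $|\mu|$, this falls monotonically from the thermocouple value $\tanh^2(\zeta_m/2)$ to zero.

Consider next electrical spin injection, for which $G=0$ and the device consumes the power $W_{\rm in}=-W$. Then

$$
W_{\rm in}\ge\int\Gamma\,H_{\rm in}(\mu)\,d^3r . \tag{10}
$$

As $\delta P\to1$, the cost per spin diverges as $1/[(1-\delta P)\sinh^2\zeta_m]$, whereas the free energy per spin diverges only logarithmically. For small $P_m$, $H_{\rm in}\simeq(2\mu+\sinh2\mu)/P_m^2$. This is proportional to the derivative of the Dirac–Peierls value function of isotope separation [16], as one would expect for enrichment in many weak steps.

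We prove Eq. (7) by weighting the continuity equations so that every remaining term has a definite sign, much as Michell did for optimal frameworks [17]. Take $t=\tau$ for $H_{\rm out}$ and $t=-1/\tau$ for $H_{\rm in}$, so that $H'=t^2$. By Eq. (6), both choices satisfy $(1-t^2)(P_2-P_1)=2t(c_1+c_2)$. We may therefore define

$$
k(\mu)=(1-t^2)P_2-2tc_2=(1-t^2)P_1+2tc_1,\qquad K(\mu)=\int_0^\mu k\,d\mu' . \tag{11}
$$

The function $|k-(1-t^2)P|-2|t|\sqrt{1-P^2}$ is convex in $P$ and vanishes at $P_1$ and $P_2$. It is thus nonpositive throughout the window. With $\mathbf v=\mathbf a+P\mathbf b$, this is the discriminant condition for

$$
\begin{aligned}
Q(\mathbf a,\mathbf b)&\equiv(\mathbf a+P\mathbf b)\cdot(\mathbf a+k\mathbf b)+t^2(P\mathbf a+\mathbf b)\cdot\mathbf b\\
&=v^2+[k-(1-t^2)P]\,\mathbf v\cdot\mathbf b+t^2(1-P^2)\,b^2\;\ge\;0 .
\end{aligned}\tag{12}
$$

Now set $\mathbf F=(\nu+K)\mathbf J+H\mathbf J_s-\nu_h\mathbf J_h$. Since $K(0)=H(0)=0$, the outward flux of $\mathbf F$ is $W$. Equations (2) and (3) give

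$$
\nabla\!\cdot\mathbf F=(G-\Gamma)H-\sigma\,Q(\nabla\nu,\nabla\mu)-\sigma_h|\nabla\nu_h|^2-\Lambda , \tag{13}
$$

where $\Lambda=(\nu+K-\nu_h)R+HR_s$.

It remains to show that $\Lambda\ge0$. At a fixed point in space, define a path $\nu(\lambda),\mu(\lambda)$ by

$$
e^{\nu(\lambda)\pm\mu(\lambda)}=(1-\lambda)e^{\nu_h}+\lambda u_\pm,\qquad 0\le\lambda\le1 .
$$

It runs from $(\nu_h,0)$ to the actual $(\nu,\mu)$. Differentiating in $\lambda$ and using Eq. (4), we find for every $\lambda$

$$
R=\tilde\sigma(\dot\nu+\tilde P\dot\mu),\qquad R_s=\tilde\sigma(\tilde P\dot\nu+\dot\mu).
$$

Here $\tilde\sigma=2\rho e^{\nu(\lambda)}\cosh[\mu(\lambda)+\zeta]\ge0$, and $\tilde P=\tanh[\mu(\lambda)+\zeta]$ lies in the window at $\mu(\lambda)$. As $R$ and $R_s$ do not depend on $\lambda$,

$$
\Lambda=\int_0^1\left[(\dot\nu+k\dot\mu)R+t^2\dot\mu R_s\right]d\lambda=\int_0^1\tilde\sigma\,Q(\dot\nu,\dot\mu)\,d\lambda\ge0 .
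$$

Integrating Eq. (13) over the device, or along the wires of a network, proves Eq. (7). Poisson's equation was not used, so the bound holds for any space charge.

To show that Eq. (7) is sharp, we pass the spin through many thin stages in series, following the idea of the infinite thermoelectric cascade [18]. We omit holes. The doping is a design variable, so we may choose $\phi$ and then take the fixed charge that Poisson's equation requires.

The building block is a wire without spin relaxation, of type $i=1$ or $2$, in which $P=P_i(\mu)$. This means uniform splitting $\zeta=-\zeta_m$ or $+\zeta_m$. The ratio $\kappa=J_s/J$ is constant along the wire, and Eq. (2) becomes

$$
\frac{d\nu}{d\mu}=-P_i+\frac{1-P_i^2}{\kappa-P_i},\qquad
J=-\sigma\,\frac{1-P_i^2}{\kappa-P_i}\,\frac{d\mu}{dx}. \tag{14}
$$

Any $\kappa$ that differs from $P_i$ along the wire gives an exact solution. Electrons move toward smaller $\mu$ if $\kappa>P_i$ and toward larger $\mu$ if $\kappa<P_i$. The cross section sets the magnitude of the current.

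Introduce levels $0=\mu_0<\mu_1<\dots<\mu_N$. Between levels $l-1$ and $l$ use wires of both types, with

$$
\kappa_2=P_2+c_2/t,\qquad \kappa_1=P_1-c_1/t ,
$$

evaluated at $\mu_{l-1}$. An electron that descends a type 2 wire and ascends a type 1 wire transfers spin $\kappa_2-\kappa_1$ downward. By Eq. (14) it gains the potential

$$
\begin{aligned}
\Delta_l&=[P_2-P_1-t(c_1+c_2)]\,\delta\mu_l+O(\delta\mu_l^2)\\
&=t^2(\kappa_2-\kappa_1)\,\delta\mu_l+O(\delta\mu_l^2),
\end{aligned}\tag{15}
$$

where $\delta\mu_l=\mu_l-\mu_{l-1}$. By the identity preceding Eq. (11), both coefficients equal $\frac12(1+t^2)(P_2-P_1)$. This is bounded away from zero on $[0,\mu_*]$, and the error is uniform there. For small $\Delta$ we can therefore choose the levels successively so that all $\Delta_l=\Delta$, stopping when $0\le\mu_*-\mu_N=O(\Delta)$.

```
l = 2    o   o   o   o        spin source (or load)
          \ / \ / \ /
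l = 1      o   o   o   o
            \ / \ / \ /
l = 0        o   o   o        floating Ohmic islands
```

*FIG. 1. The lattice for $N=2$ and $M=3$. Type 2 wires descend to the right and type 1 wires ascend to the right. Charge flows along each zigzag, and spin flows from one zigzag to the next. The leads are not shown.*

Assemble the wires as in Fig. 1. Node $(l,j)$ has potentials $\mu_l$ and $\nu_l+j\Delta$, where $\nu_l-\nu_{l-1}$ is the difference across a type 2 wire of stage $l$. For $j=0,\dots,M-1$, a type 2 wire joins $(l,j)$ to $(l-1,j)$, and a type 1 wire joins $(l-1,j)$ to $(l,j+1)$. These potentials are consistent because $\Delta_l=\Delta$.

Let zigzag $l$ carry the current $I_l=S_0/(\kappa_2-\kappa_1)$ toward increasing $j$, where $S_0$ has the sign of $t$. This agrees with the directions of flow in Eq. (14). Each interior node conserves charge. It also conserves spin, since it receives $S_0$ from the stage above and passes $S_0$ to the stage below. The bottom nodes are floating Ohmic islands. Each interior top node receives $S_0$ from the source if $t>0$, and loses $|S_0|$ by relaxation if $t<0$.

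Finally, connect the nodes $(l,0)$ to one contact and the nodes $(l,M)$ to another, for $l\ge1$. Along each lead let $\nu$ and $\mu$ vary linearly. Choose the contact potentials so that $\nu$ falls by more than $\mu_*$ along every lead, in the direction of electron flow. Then $\nu'+P\mu'$ has the required sign, and $\sigma$ can be chosen to carry $I_l$. A finite source $G$ on the leads and end nodes closes their spin balance. Neither this source nor the potential lost in the leads depends on $M$. Equation (15) now gives

$$
W=[M\Delta+O(1)]\sum_lI_l=MS_0\,[H(\mu_*)+O(\Delta)]+O(1), \tag{16}
$$

while the right side of Eq. (7) is $MS_0H(\mu_N)+O(1)$. Taking $M\to\infty$ and then $\Delta\to0$ proves sharpness. For $t>0$ we have $S=MS_0+O(1)$, so Eq. (9) is approached as well. For $t<0$ the lattice approaches Eq. (10), with the sources in the leads supplying a vanishing fraction of the spin.

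Weak magnetization thus limits the power to order $P_m^2$. One might expect from Eq. (1) that it also limits the voltage to order $P_m$, but this is not so. Connect an Ohmic contact with $u_\pm=1$, through any passive unipolar structure, to a nonmagnetic spin reservoir with $u_\pm=e^V(1\pm\delta P)$. For the potential $\phi$ present in the structure,

$$
\mathbf J_\pm=-\tfrac12D_nn_ie^{\phi\pm\zeta}\nabla u_\pm,\qquad
\Gamma=\frac{n_ie^\phi(u_+-u_-)}{2T_1\cosh\zeta}.
$$

These are the equations of a linear resistor network for $u_\pm$. The current into the contact is therefore $\sum_\pm\mathcal G_\pm(u_\pm-1)$, where $u_\pm$ are the reservoir values and $\mathcal G_\pm\ge0$ by the maximum principle. With $\mathcal G=\mathcal G_++\mathcal G_-$,

$$
I=\mathcal G\left[e^V(1+P_{\rm eff}\,\delta P)-1\right],\qquad
P_{\rm eff}=\frac{\mathcal G_+-\mathcal G_-}{\mathcal G}. \tag{17}
$$

*For a single one-dimensional channel $|P_{\rm eff}|\le P_m$, whatever its profile. For networks the supremum of $P_{\rm eff}$ is one, for every $P_m>0$.*

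For the first statement, write $u_\pm=\bar u\pm m$ and set $I=0$. Then $\bar u'=-P_0m'$, and $J_s$ is a negative multiple of $m'$. Since $J_s'=-\Gamma$ has the sign opposite to $m$, and $m=0$ at the contact, $m$ is monotonic. The total change of $\bar u$ is thus at most $P_m$ times that of $m$. By Eq. (17) the ratio of these changes is $|P_{\rm eff}|$, which proves the claim.

For the second statement we build a Galton board, using the idea that many slightly biased elements can make one reliable element [19]. Shift and rescale $u_\pm$ so that the reservoir is at $(1,-1)$. A floating contact then sits at $P_{\rm eff}$. Put $w_\pm=(1\pm P_m)/2$. A wire with $\zeta=\zeta_m$ conducts the two spins in the ratio $w_+:w_-$, and reversing its magnetization exchanges them. We need two operations.

(i) Attach a new node to nodes $A$ and $B$ by oppositely magnetized wires of equal conductance $g$. It acquires $u_\pm=w_\pm u_\pm^A+w_\mp u_\pm^B$.

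(ii) Attach a floating Ohmic island to $A$ by one wire of conductance $g$ with $\zeta=\zeta_m$. It acquires $w_+u_+^A+w_-u_-^A$ for both spins.

The old potentials solve a nonsingular linear system, which either operation perturbs by $O(g)$. By making each addition sufficiently weak, we can carry out any finite sequence of operations to any accuracy.

Suppose an island at $(x,x)$ is available. Take $d$ odd, and form a row of positions $j=0,\dots,d$, identified with the island for $j<d/2$ and with the reservoir for $j>d/2$. Build each subsequent row by operation (i), with $A$ and $B$ at positions $j+1$ and $j$ of the previous row. After $d$ rows one node remains. Its $u_\pm$ is the binomial average of the first row with success probability $w_\pm$, so

$$
u_+=1-\epsilon+\epsilon x,\qquad u_-=-\epsilon+(1-\epsilon)x,
$$

$$
\epsilon=\sum_{j<d/2}\binom dj w_+^jw_-^{d-j}\le2^{d-1}(w_+w_-)^{d/2}=\tfrac12(1-P_m^2)^{d/2}.
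$$

Operation (ii) turns this node into a new island at $x'$, where

$$
1-x'=(w_-+P_m\epsilon)(1-x)+2w_-\epsilon\le\tfrac12(1-x)+\epsilon .
$$

An island attached directly to the reservoir has $x=P_m$. Starting there, and using the island after $L$ boards as the contact, we obtain in the weak-coupling limit

$$
P_{\rm eff}\ge1-2^{-L}-(1-P_m^2)^{d/2}. \tag{18}
$$

This proves the second statement. The smallest case, $d=L=1$, has four wires and already gives $P_{\rm eff}=(3P_m-P_m^3)/2$, a gain of nearly 50% for a weak magnet. In general the ratio of the spin-voltaic current to its spin-independent background can be raised by a factor approaching $1/P_m$. Unlike the enhancement in Ref. [11], this needs no detector bias. The price is a high output resistance and a loss of spin in the islands, consistent with Eq. (9).

These results strengthen the electrical measurements proposed in Refs. [5,6]. By Eq. (17), any two floating probes on a spin reservoir develop a voltage $|V_{oc}|\le2|\mu|$. Two oppositely magnetized boards approach equality. They therefore give $|\delta P|=\tanh(|V_{oc}|/2)$ without a calibration of the detector polarization, as long as the spin signal does not appreciably change $\phi$ in the boards.

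Suppose further that the electrical power $W_{\rm in}$ keeps $\mathcal N$ electrons in a nonmagnetic region uniformly polarized. Their relaxation rate is $\mathcal N\delta P/T_1$. Since $\tanh\mu\,H_{\rm in}(\mu)$ increases with $|\mu|$, Eq. (10) gives, in ordinary units,

$$
T_1\ge\frac{\mathcal N k_BT}{W_{\rm in}}\,\tanh(\mu_V)\,H_{\rm in}(\mu_V),\qquad \mu_V=\frac{|V_{oc}|}{2V_T}. \tag{19}
$$

This holds for any injector and any pair of probes described by the model. It requires no diffusivity, injection distance, or injection efficiency, only an upper bound on the equilibrium polarization.

Boltzmann statistics entered the proof of Eq. (7) only through the window and the recombination term. The bound and the lattice construction therefore extend to any unipolar conductor obeying Eq. (2), with $P$ the polarization of the conductivity and any Lipschitz window $-1<P_1(\mu)<P_2(\mu)<1$.

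For example, a parabolic band with Fermi statistics has $\sigma_\pm\propto\Phi(\eta\pm\mu\pm\zeta)$, where $\eta$ is the reduced Fermi level and $\Phi$ is a Fermi integral with $0<(\ln\Phi)'\le1$. Hence $P$ lies between $0$ and $\tanh(\mu+\zeta)$. A nonmagnetic structure with varying degeneracy, which generates the emf of Ref. [12], thus has $P_1=0$ and $P_2=\tanh\mu$ for $\mu>0$. Slightly widening this window, applying Eq. (7), and letting the widening vanish shows that its efficiency cannot exceed $\tan^2(\pi/8)=3-2\sqrt2\approx17\%$.

The bounds concern isothermal, diffusive transport with collinear magnetization. They do not cover spin-polarized holes, hot-electron tunneling, or the ordinary photo-voltaic power that accompanies optical spin injection. The optimal devices are limiting constructions, with wires much shorter than the spin diffusion length, and the lattice uses many pumped nodes. We have not determined the best power at finite $\mu$ when the source is restricted to a single reservoir. The four-wire detector is the most direct test: it needs only semiconductor channels with two opposite signs of the spin splitting, and should give a larger spin-voltaic voltage than any single channel made of the same material.

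---

[1] I. Žutić, J. Fabian, and S. Das Sarma, Rev. Mod. Phys. **76**, 323 (2004).

[2] M. Johnson and R. H. Silsbee, Phys. Rev. Lett. **55**, 1790 (1985).

[3] I. Žutić, J. Fabian, and S. Das Sarma, Phys. Rev. Lett. **88**, 066603 (2002).

[4] J. Fabian, I. Žutić, and S. Das Sarma, Phys. Rev. B **66**, 165301 (2002).

[5] I. Žutić and J. Fabian, Mater. Trans. **44**, 2062 (2003), cond-mat/0304472.

[6] I. Žutić, J. Fabian, and S. Das Sarma, Appl. Phys. Lett. **82**, 221 (2003).

[7] W. Shockley and H. J. Queisser, J. Appl. Phys. **32**, 510 (1961).

[8] I. Žutić, J. Fabian, and S. C. Erwin, Phys. Rev. Lett. **97**, 026602 (2006).

[9] T. Kondo, J. Hayafuji, and H. Munekata, Jpn. J. Appl. Phys. **45**, L663 (2006); B. Endres *et al.*, Nat. Commun. **4**, 2068 (2013).

[10] R. Jansen, A. Spiesser, H. Saito, and S. Yuasa, arXiv:1410.3994.

[11] A. N. Chantis and D. L. Smith, arXiv:0809.2278; R. Jansen *et al.*, arXiv:1810.11253.

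[12] I. J. Vera-Marun, V. Ranjan, and B. J. van Wees, Nat. Phys. **8**, 313 (2012); C. C. Geppert *et al.*, arXiv:1402.2638.

[13] A. B. Cahaya, O. A. Tretiakov, and G. E. W. Bauer, arXiv:1311.6195.

[14] A. F. Ioffe, *Semiconductor Thermoelements and Thermoelectric Cooling* (Infosearch, London, 1957).

[15] D. J. Bergman and O. Levy, J. Appl. Phys. **70**, 6821 (1991).

[16] K. Cohen, *The Theory of Isotope Separation* (McGraw-Hill, New York, 1951).

[17] A. G. M. Michell, Philos. Mag. **8**, 589 (1904).

[18] B. Sherman, R. R. Heikes, and R. W. Ure, J. Appl. Phys. **31**, 1 (1960); B. Ryu *et al.*, arXiv:2210.08837.

[19] E. F. Moore and C. E. Shannon, J. Franklin Inst. **262**, 191 (1956).
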